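\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\begin{document}

\title{\bf Exact thermal spectrum of warm $k$-inflation on the brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the thermal scalar spectrum of warm $k$-inflation is computed analytically, on the brane and in General Relativity. The friction may depend on the field, on its kinetic term and on the temperature. At leading order in slow roll, the coupled field and radiation perturbations give a spectrum which is a convergent series of explicit non-negative terms, for every value of the dissipation ratio. The strong and weak dissipation limits are derived, including the exact exponent and coefficient of the growth factor. The spectral index is obtained and evaluated for power-law models.
\end{abstract}

\section{Introduction}

The origin of cosmic structure is commonly traced to an early phase of inflation~\cite{Guth}. Constructions inspired by string theory suggest two changes to its simplest realization. The inflaton may have a non-standard kinetic term~\cite{kess}, and it may be confined to a brane, where the Friedmann equation is modified at high energy~\cite{RS,Maart}. In warm inflation~\cite{Berera} the field also feeds a radiation bath through a friction coefficient $\Upsilon$, and the thermal noise of this bath generates curvature perturbations.

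Warm inflation on the brane was studied in Refs.~\cite{Campo,Kamali}. Sebastiani and Myrzakulov~\cite{SM} extended it to $k$-essence with a friction depending on the kinetic term. They derived the spectral index from vacuum initial conditions, neglecting the perturbation of the radiation density. The noise and the temperature dependence of the friction were not included. Treatments of non-canonical models which include the noise often rely on a freeze-out estimate~\cite{Zhang}.

The difficulty is already present for a canonical field. The spectrum is known analytically when $\Upsilon$ does not depend on the temperature~\cite{RdS}. For $\Upsilon\propto T^c$, the field and the radiation are coupled, and the spectrum is multiplied by a growth factor $G$ which depends on the dissipation ratio $r$. Graham and Moss~\cite{GM} found $G\propto r^{3c}$ by matched asymptotics, after dropping one term of the energy transfer. Bastero-Gil, Berera and Ramos~\cite{BBR} restored this term and inferred the exponent $5c/2$ from numerical solutions. For $c=3$, Mirbabayi and Gruzinov~\cite{MG} identified the growing mode of the complete system and gave a numerical fit for the amplitude. For a Dirac--Born--Infeld field with sound speed $c_s$, the method of Ref.~\cite{GM} leads to the exponent $3c\,c_s^2$~\cite{MR}. At present $G$ is computed numerically for each model~\cite{codes,WI2}.

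Our aim is to solve this problem analytically at leading order in slow roll. The main results are the exact spectrum (\ref{spectrum}), (\ref{series}), its strong dissipation limits (\ref{strong1})--(\ref{strong3}) and its weak dissipation limit (\ref{weak}). To our knowledge they are new for a canonical field in General Relativity as well.

In Section {\bf 2} we introduce the theory. Section {\bf 3} deals with the background of models with a power-law kinetic term. In Section {\bf 4} we solve the perturbations, study the two dissipation regimes and derive the spectral index. Section {\bf 5} contains the conclusions.

The speed of light, $\hbar$ and $k_{\rm B}$ are set to one, and $M_{Pl}^{-2}$ is Newton's constant.

\section{Warm $k$-essence on the brane}

Let us consider a flat Friedmann brane of tension $\lambda$, without effective cosmological constant or dark radiation. The Hubble parameter obeys~\cite{Maart}
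\begin{equation}
H^2=\frac{8\pi}{3M_{Pl}^2}\,\rho_{\rm eff}\left(1+\frac{\rho_{\rm eff}}{2\lambda}\right),\qquad \rho_{\rm eff}=\rho+\rho_{rad}\,,
\end{equation}
and General Relativity corresponds to $\lambda\to\infty$. The radiation is a perfect fluid with $\rho_{rad}\propto T^4$ and four-velocity $u^\mu$. The field has Lagrangian $p=F(X)-V(\phi)$, where $X=-(\partial\phi)^2/2$. Its energy density is $\rho=2Xp_X-p$ and its sound speed is given by $c_s^2=p_X/\rho_X$, with $p_X,\rho_X>0$.

We use the Langevin description of Refs.~\cite{BBMR,MG}, written for $k$-essence,
\begin{equation}
\nabla_\mu(p_X\nabla^\mu\phi)-V_\phi=\Upsilon u^\mu\nabla_\mu\phi+\xi\,,\qquad
\nabla_\mu T^{\mu\nu}_{rad}=-(\Upsilon u^\mu\nabla_\mu\phi+\kappa\xi)\nabla^\nu\phi\,.
\label{cov}
\end{equation}
Here $\Upsilon=\Upsilon(\phi,X,T)>0$, and $\xi$ is the classical thermal noise,
\begin{equation}
\langle\xi(t,{\bf x})\xi(t',{\bf x}')\rangle=2\Upsilon Ta^{-3}\delta(t-t')\delta^3({\bf x}-{\bf x}')\,.
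\label{noise}
\end{equation}
Energy conservation requires $\kappa=1$. We keep $\kappa$ explicit because many computations use $\kappa=0$.

During slow roll $\rho_{\rm eff}\simeq V$ and
\begin{equation}
3Hp_X(1+r)\dot\phi=-V_\phi\,,\qquad 4H\rho_{rad}=\Upsilon\dot\phi^2\,,\qquad r=\frac{\Upsilon}{3Hp_X}\,.
\label{bg}
\end{equation}
For a canonical field, $r$ is the ratio often called $Q$. The perturbations will depend on the friction through
\begin{equation}
c=\frac{\partial\ln\Upsilon}{\partial\ln T}\,,\qquad
s=1+2\frac{\partial\ln\Upsilon}{\partial\ln X}\,,\qquad
\sigma=\frac cs\,,\qquad
\mu=\frac{s\Upsilon}{H\rho_X}=3sc_s^2r\,.
\end{equation}
A friction independent of $X$ has $s=1$. A friction proportional to $p_X$, as in Refs.~\cite{SM,MR}, has $s=c_s^{-2}$. Throughout the paper we assume
\begin{equation}
c<4\,,\qquad s>0\,,\qquad \sigma>-5/4\,.
\label{range}
\end{equation}
For $s\geq1$ this includes the usual cases $c=-1,0,1,3$.

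\section{Models with power-law kinetic term}

As an example we take the class of Ref.~\cite{SM} and let the friction depend on the temperature,
\begin{equation}
F=\beta X^\alpha\,,\qquad V=V_0(-\phi)^n\,,\qquad \Upsilon=\Upsilon_0(-\phi)^mT^cp_X\,,
\label{model}
\end{equation}
with $\alpha\geq1$, $n>0$ and $\phi<0$. Then $s=c_s^{-2}=2\alpha-1$ and $\mu=3r$.

Let $x$, $y$ and $\varrho$ be the logarithmic derivatives of $\dot\phi$, $T$ and $r$ with respect to $-\phi$. The brane enters through
\begin{equation}
\vartheta=\frac{d\ln H}{d\ln V}=\frac{\lambda+V}{2\lambda+V}\,,
\end{equation}
which equals $1$ at high energy and $1/2$ in General Relativity. Differentiation of (\ref{bg}) gives
\begin{equation}
sx+\frac{r\varrho}{1+r}=n-1-\vartheta n\,,\qquad
\varrho=m-\vartheta n+cy\,,\qquad 4y=\varrho+(s+1)x\,.
\label{xy}
\end{equation}
It follows that
\begin{equation}
\varrho=\frac{4(m-\vartheta n)+(\sigma+c)(n-1-\vartheta n)}{4-c+(\sigma+c)\,r/(1+r)}\,,
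\label{varrho}
\end{equation}
and this determines $x$ and $y$. In terms of $\epsilon=-\dot H/H^2$, the field moves as $d\ln(-\phi)/d\ln a=-\epsilon/(\vartheta n)$.

At high energy the exponents are constant for $r\gg1$ and for $r\ll1$. If $n+1>x$, the number of $e$-folds left is $N\propto(-\phi)^{n+1-x}$, so that
\begin{equation}
\epsilon=\frac{n}{(n+1-x)N}\,.
\label{eps}
\end{equation}
In the strong regime one finds
\begin{equation}
y=\frac{n-m-1-s}{4s+c}\,,\qquad x=4y+1\,,\qquad \varrho=\frac{4(m-n)-\sigma-c}{4+\sigma}\,.
\label{bgstrong}
\end{equation}
For $c=0$ this reproduces the slow-roll parameter of Ref.~\cite{SM}.

\section{Scalar perturbations}

We return to the general theory and work in the spatially flat gauge, at zeroth order in slow roll, as in Refs.~\cite{GM,BBR,MG}. The background coefficients are then constant, and metric perturbations and terms proportional to slow-roll parameters are omitted. On the brane this also omits the bulk perturbations. For cold inflation their effect on the spectrum is known to be slow-roll suppressed~\cite{Koyama}, and we assume the same here. No further approximation is made in computing the spectrum.

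Let $\theta=\delta T/T=\delta\rho_{rad}/(4\rho_{rad})$, and let $\Psi$ be the momentum potential of the radiation. Linearizing (\ref{cov}), we obtain
\begin{align}
\rho_X(\delta\ddot\phi+3H\delta\dot\phi)+s\Upsilon\delta\dot\phi+p_X\frac{k^2}{a^2}\delta\phi+c\Upsilon\dot\phi\,\theta&=-\xi\,,\nonumber\\
\delta\dot\rho_{rad}+4H\delta\rho_{rad}-\frac{k^2}{a^2}\Psi&=\Upsilon\dot\phi\left[(1+s)\delta\dot\phi+c\dot\phi\,\theta\right]+\kappa\dot\phi\,\xi\,,\\
\dot\Psi+3H\Psi+\frac13\delta\rho_{rad}&=-\Upsilon\dot\phi\,\delta\phi\,.\nonumber
\end{align}
We introduce
\begin{equation}
\mathcal R=\frac{H\delta\phi}{\dot\phi}\,,\quad \psi=\frac{3H\Psi}{4\rho_{rad}}\,,\quad \Xi=\frac{\xi}{\Upsilon\dot\phi}\,,\quad z=\frac{k}{aH}\,,\quad w=c_sz\,,\quad D=z\frac{d}{dz}\,,
\end{equation}
and denote $d/d\ln a=-D$ by a prime. With (\ref{bg}) the system becomes
\begin{align}
\mathcal R''+(3+\mu)\mathcal R'+w^2\mathcal R+\mu\sigma\theta&=-(\mu/s)\,\Xi\,,\nonumber\\
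\theta'+(4-c)\theta-z^2\psi/3-(1+s)\mathcal R'&=\kappa\,\Xi\,,\label{sys}\\
\psi'+3\psi+\theta+3\mathcal R&=0\,.\nonumber
\end{align}
For $s=c_s=\kappa=1$ and $c=3$ these are the equations of Ref.~\cite{MG}.

At $z=0$ the homogeneous solutions behave as $a^\gamma$, where $\gamma=0$, $\gamma=-3$, or
\[
\gamma^2+(7-c+\mu)\gamma+3(4-c)+\mu(4+\sigma)=0\,.
\]
By (\ref{range}), the last two roots have negative real part. The noise also decays, as $a^{-3/2}$. Hence $\mathcal R'$ and $\theta$ tend to zero, while $\mathcal R$ and $-\psi$ tend to a common value $\mathcal R_\infty$. This is the adiabatic curvature perturbation. Its later conservation does not depend on the gravitational field equations~\cite{Wands}.

\subsection{Spectrum at arbitrary dissipation}

We compute $\mathcal R_\infty$ from the adjoint system, which reduces to a single unknown $b(z)$. Define
\begin{equation}
B=(D+5)b\,,\qquad A=(D+4-c)B+\frac{z^2}{3}b\,,
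\label{AB}
\end{equation}
and require
\begin{equation}
\left[D(D+3+\mu)+w^2\right]A+\mu(\sigma+c)DB-\mu\sigma z^2b=0\,.
\label{master}
\end{equation}
Consider now
\begin{equation}
J=A\mathcal R'+\left[(D+3+\mu)A+\mu(\sigma+c)B\right]\mathcal R-\mu\sigma\left(B\theta+\frac{z^2}{3}b\,\psi\right),
\end{equation}
and differentiate it using (\ref{sys}). The coefficient of $\mathcal R'$ vanishes because $\sigma(1+s)=\sigma+c$. Those of $\theta$ and $\psi$ vanish by (\ref{AB}), and that of $\mathcal R$ by (\ref{master}). What remains is
\begin{equation}
J'=-\frac\mu s\,g\,\Xi\,,\qquad g=A+\kappa cB\,.
\label{Jprime}
\end{equation}

We choose the regular solution $b=\sum_{j\geq0}b_jz^{2j}$. Substitution in (\ref{master}) gives
\begin{equation}
2j(2j+5)\Delta_jb_j=-\Sigma_jb_{j-1}-\frac{c_s^2}{3}b_{j-2}\,,\qquad b_0=\frac{1}{5\Delta_0}\,,\qquad b_{-1}=0\,,
\label{rec}
\end{equation}
for $j\geq1$, where
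\begin{align}
\Delta_j&=(2j+3)(2j+4-c)+\mu(2j+4+\sigma)>0\,,\nonumber\\
\Sigma_j&=\frac{2j}{3}(2j+3+\mu)+c_s^2(2j+3)(2j+2-c)-\mu\sigma\,.
\end{align}
The Taylor coefficients of $g=\sum g_jz^{2j}$ are
\begin{equation}
g_j=(2j+5)(2j+4-c+\kappa c)\,b_j+\frac13b_{j-1}\,.
\end{equation}
We have $\Delta_j\geq4j^2$ and $|\Sigma_j|\leq C\Delta_j$, with $C$ independent of $j\geq1$ and $\mu\geq0$. Induction then gives, with another such constant,
\begin{equation}
|b_j|\leq b_0\,C^j/(j!)^2\,,
\label{entire}
\end{equation}
so $b$ is an entire function.

The value of $b_0$ has been chosen so that $J\to5\Delta_0b_0\mathcal R_\infty=\mathcal R_\infty$ as $z\to0$. For the perturbation generated by the noise, $J$ vanishes initially. We integrate (\ref{Jprime}), send the initial value of $z$ to infinity and use (\ref{noise}). The dimensionless thermal spectrum is
\begin{equation}
\mathcal P_{\mathcal R}=\frac{H^3T}{4\pi^2\rho_{rad}}\left(\frac\mu s\right)^2I
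=\left(\frac{H^2}{2\pi\dot\phi}\right)^2\frac{12\,r\,c_s^4}{p_X}\,\frac TH\,I\,,\qquad
I=\int_0^\infty z^2g^2\,dz\,.
\label{spectrum}
\end{equation}
It exceeds the cold vacuum spectrum~\cite{kess} when $12\,r c_s^5\,I\,T/H>1$. In the case treated in Ref.~\cite{MG}, $I$ is the function called $F_2$ there.

Let us show that $I$ is finite. Set $\Pi=DA$, $\chi=z^2b/3-A$ and $h=4\sigma+c=\sigma(4+s)$. Equations (\ref{AB})--(\ref{master}) give
\begin{align}
D\Pi&=-(3+\mu)\Pi+(3\mu\sigma-w^2)A+\mu\left[h\chi+(\sigma+c)(4-c)B\right],\nonumber\\
DB&=-(4-c)B-\chi\,,\label{first}\\
D\chi&=-3\chi+z^2B/3-\Pi-3A\,.\nonumber
\end{align}
The vector ${\bf f}=(wA,\Pi,zB/\sqrt3,\chi)$ therefore obeys $d{\bf f}/dz=(M_0+M_1/z+M_2/z^2){\bf f}$. The matrix $M_0$ is real and antisymmetric, with eigenvalues $\pm ic_s$ and $\pm i/\sqrt3$.

A transformation of the form $1+O(1/z)$ removes the entries of $M_1$ which connect different eigenvalues of $M_0$, leaving an integrable remainder. In the variables $\Pi+iwA$ and $\chi-izB/\sqrt3$, the relevant block of $M_1$ is
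\begin{equation}
-\frac12\begin{pmatrix}2+\mu&-\mu h\\1&6-c\end{pmatrix},
\end{equation}
and its off-diagonal entries survive only if $c_s^2=1/3$. By Gronwall's inequality, $|{\bf f}|^2=O(z^{-q})$ on the real axis for every $q<q_0$. Here $q_0=\min(2+\mu,6-c)>1$ if $c_s^2\neq1/3$. If $c_s^2=1/3$, $q_0$ is the smallest real part of the roots of $(q-2-\mu)(q-6+c)+\mu h$. In terms of $q-1$, these roots have sum $6+\mu-c>0$ and product $5-c+\mu(5+4\sigma)>0$, so again $q_0>1$.

Since $zg=O(|{\bf f}|)$, the integral converges. The estimate is uniform in a small complex neighbourhood of each $\mu\geq0$, so $I$ is analytic in $\mu$.

The integral can now be evaluated. Gronwall's inequality along complex rays shows that $zg$ has exponential type at most
\begin{equation}
v=\|M_0\|=\max(c_s,1/\sqrt3)\,.
\end{equation}
By the Paley--Wiener theorem, $zg(z)=\int_{-1}^1\varphi(u)e^{ivzu}du$ for an odd, square-integrable $\varphi$. Plancherel's theorem gives $I=(\pi/v)\int_{-1}^1|\varphi|^2du$. The moments of $\varphi$ are fixed by the Taylor coefficients,
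\[
\int_{-1}^1\varphi\,u^{2j+1}du=\frac{(2j+1)!\,g_j}{(iv)^{2j+1}}\,.
\]
We apply Parseval's identity to $\varphi$ with the Legendre polynomials
\[
P_{2l+1}(u)=\sum_{j=0}^l(-1)^{l-j}\frac{(2l+2j+1)!!}{(2l-2j)!!\,(2j+1)!}\,u^{2j+1}\,,
\]
and arrive at
\begin{equation}
\boxed{\;I=\frac{\pi}{2v^3}\sum_{l=0}^\infty(4l+3)\,a_l^2\,,\qquad
a_l=\sum_{j=0}^l\frac{(2l+2j+1)!!}{(2l-2j)!!}\,\frac{g_j}{v^{2j}}\;}
\label{series}
\end{equation}
This holds for all $\mu\geq0$ in the range (\ref{range}). Each $a_l$ is a rational function of $\mu$, obtained from $l$ steps of (\ref{rec}), and every partial sum is a lower bound on $I$.

The decay of $zg$ places $\varphi$ in the Sobolev space $H^\tau$ for $0\leq2\tau<q_0-1$. The Legendre projection of degree $l$ of such a function has $L^2$ error $O(l^{-\tau})$~\cite{CQ}. Thus, at fixed $\mu$, the remainder after $l$ terms is $O(l^{1-q})$ for every $q<q_0$.

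Two cases are elementary. For $c=0$, $g=A$ is a Bessel function, and the Weber--Schafheitlin integral gives the known result~\cite{GM,RdS}, rescaled by the sound speed,
\begin{equation}
I_0=\frac{\Gamma(\frac32)\,\Gamma(\frac{3+\mu}2)^2\,\Gamma(1+\mu)}{c_s^3\,\Gamma(1+\frac\mu2)^2\,\Gamma(\frac52+\mu)}\,.
\end{equation}
It equals $\pi/(6c_s^3)$ at $\mu=0$ and behaves as $\sqrt\pi/(4c_s^3\sqrt\mu)$ at large $\mu$. We define the growth factor by $G=I/I_0$.

The second case is $c_s^2=1/3$ with $\sigma=-1$, for instance $F=\beta X^2$ with $\Upsilon\propto1/T$. Take $b=b_0\,{}_0F_1(;\frac72;-z^2/12)$. Then $DB=-z^2b/3$, $A=(4-c)B$ and $D(D+3)B=-z^2B/3$. The left-hand side of (\ref{master}) reduces to $-4\mu(1+\sigma)z^2b/3=0$, so this is the regular solution. Since $zg$ is proportional to the spherical Bessel function ${\rm j}_1(z/\sqrt3)$, only $a_0$ survives, and for every $\mu$
\begin{equation}
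I=\frac{\sqrt3\,\pi}{2}\left(\frac{4-c+\kappa c}{4-c+\mu}\right)^2.
\label{solvable}
\end{equation}

\subsection{Strong dissipation regime}

Let $\mu\to\infty$ at fixed $c$, $s$, $c_s$ and $\kappa$, and define
\begin{equation}
\mathcal K(\sigma)=\frac{\Gamma(\frac52)\,\Gamma(2+\frac\sigma2)}{\Gamma(\frac52+\frac{3\sigma}2)\,\Gamma(2+2\sigma)}\,.
\end{equation}
We will prove that, for $\sigma>-1/2$,
\begin{equation}
\boxed{\;G\sim\mathcal K(\sigma)^2\,\frac{\Gamma(3\sigma+\frac32)}{\Gamma(\frac32)}\left(\frac{s\,r}{4}\right)^{3\sigma}\;}
\label{strong1}
\end{equation}
where $\sim$ means that the ratio tends to one. In the remaining cases,
\begin{align}
\mu^2I&\sim\frac{27\sqrt3\,\pi}{4}\ln\mu\,,&&\sigma=-\tfrac12\,,\label{strong2}\\
\mu^2I&\to\int_0^\infty z^2g_\infty^2\,dz<\infty\,,&&-\tfrac54<\sigma<-\tfrac12\,.\label{strong3}
\end{align}
Here $g_\infty$ is built through (\ref{AB}) and (\ref{Jprime}) from
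\begin{equation}
b_\infty=\frac{1}{5(4+\sigma)}\;{}_1F_2\!\left(1-\frac{3\sigma}2;\frac72,3+\frac\sigma2;-\frac{z^2}{12}\right).
\label{binf}
\end{equation}

The separation of the scales $z\sim1$ and $z\sim\sqrt\mu$ is due to Ref.~\cite{GM}. We apply it to the complete adjoint system and bound the errors. The case $c=0$ is trivial, so we take $c\neq0$, which implies $h\neq0$. Until the end of the proof, $b$, $A$, $B$, $g$, $\Pi$ and $\chi$ are multiplied by $\mu$. The constants $C$ do not depend on $z$ or $\mu$.

\paragraph{Fixed $z$.}
In the limit, (\ref{rec}) becomes
\[
2j(2j+5)(2j+4+\sigma)b_j=-(2j/3-\sigma)b_{j-1}\,,
\]
whose solution is (\ref{binf}). By (\ref{entire}), $b\to b_\infty$ uniformly on bounded intervals, together with all derivatives.

For large positive $u$, the function ${}_1F_2(a_1;d_1,d_2;-u)$ is the sum of an algebraic and an oscillating part~\cite{DLMF}. The first has leading term
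\[
\frac{\Gamma(d_1)\Gamma(d_2)}{\Gamma(d_1-a_1)\Gamma(d_2-a_1)}\,u^{-a_1}\,,
\]
and the second is $O(u^{(a_1-d_1-d_2+1/2)/2})$. Both expansions can be differentiated. The oscillating part of $b_\infty$ is thus $O(z^{-5-2\sigma})$, and each application of $D$ adds at most one power of $z$. For $\sigma\geq-1/2$ we conclude that
\begin{equation}
z^{-3\sigma}A_\infty\to K:=12^{-3\sigma/2}\mathcal K(\sigma)\,,\qquad z^{-3\sigma}B_\infty\to0\qquad(z\to\infty)\,.
\label{K}
\end{equation}

\paragraph{An energy inequality.}
Let $h_-=\min(h,0)$ and
\[
q_*=6-c+h_-=\min(6-c,\,6+4\sigma)>1\,.
\]
Fix $q$ with $1<q<q_*$, and put $M=(q+3)/2$, $\tau=-c-h_-$ and $S^2=\chi^2+z^2B^2/3$. We define
\begin{equation}
W=\frac1\mu\left[\Pi^2+w^2A^2+M\left(2A\Pi+(\mu+3)A^2\right)\right]+|h|\left(S^2+\tau B\chi\right).
\end{equation}
For large $\mu$ and for $z$ above a fixed large $z_0$, $W$ is bounded above and below by positive multiples of $\Pi^2/\mu+(1+w^2/\mu)A^2+S^2$. From (\ref{first}),
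\begin{align}
DW={}&-2\left(1+\frac{3-M}{\mu}\right)\Pi^2+4h_-\Pi\chi
-|h|\left[(6+\tau)\chi^2+(6-2c-\tau)\frac{z^2B^2}{3}\right]\nonumber\\
&-(q+1)\frac{w^2A^2}{\mu}+R\,,
\label{DW}
\end{align}
where
\[
|R|\leq CA^2+C(|A|+S/z)(|\Pi|+S)\,.
\]
Now $-2\Pi^2+4h_-\Pi\chi\leq2h_-^2\chi^2$, and our choice of $\tau$ gives
\[
6+\tau+2h_-=6-2c-\tau=q_*\,.
\]
Since $q<q_*$, the first line of (\ref{DW}) is at most $-\delta_0\Pi^2-(q+\delta_0)|h|S^2$ for some $\delta_0>0$ and all large $\mu$. We absorb $R$ by Young's inequality, increasing $z_0$ if necessary, and obtain
\begin{equation}
DW\leq-qW+\left(C-\frac{w^2}{\mu}\right)A^2\,,\qquad z\geq z_0\,.
\label{energy}
\end{equation}

\paragraph{The range $z_0\leq z\leq L\sqrt\mu$.}
Here $L$ is any fixed number, and the constants may depend on it. By (\ref{first}), the combination
\begin{equation}
U=A+hB+\frac{\Pi+3A}{\mu}
\end{equation}
satisfies exactly
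\begin{equation}
DU=\left(3\sigma-\frac{w^2}{\mu}\right)A-3\sigma(4-c)B\,.
\label{DU}
\end{equation}
In this range $|A-U|+|B|\leq C\sqrt W/z$. Choose $0<\delta<1/2$ with $q-2\delta>1$, and set $Y=U^2+z^{2\delta-2}W$. Then
\begin{equation}
|A-U|+|B|\leq Cz^{-\delta}\sqrt Y\,,\qquad A^2\leq CY\,.
\label{close}
\end{equation}
Equations (\ref{energy}) and (\ref{DU}) imply
\begin{equation}
DY\leq(2E+Cz^{-\delta})Y\,,\qquad E=\max\left(3\sigma,\ \delta-1-\frac q2\right).
\end{equation}
The value $Y(z_0)$ stays bounded as $\mu\to\infty$, because $b\to b_\infty$. Therefore
\begin{equation}
g^2\leq CY\leq Cz^{2E}\,.
\label{dom}
\end{equation}
Note that $E=3\sigma$ for $\sigma\geq-1/2$, whereas $E<-3/2$ for $\sigma<-1/2$.

For $\sigma\geq-1/2$, let $\hat U=z^{-3\sigma}e^{w^2/(2\mu)}U$. Equations (\ref{DU}), (\ref{close}) and (\ref{dom}) give $|D\hat U|\leq Cz^{-\delta}$. Hence, for $z_0\leq Z\leq z\leq L\sqrt\mu$,
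\begin{equation}
\left|z^{-3\sigma}e^{w^2/(2\mu)}g(z)-K\right|\leq CZ^{-\delta}+|\hat U(Z)-K|\,.
\label{profile}
\end{equation}
By (\ref{K}), the right-hand side tends to zero when we first take $\mu\to\infty$ and then $Z\to\infty$.

\paragraph{The tail.}
Let $W_1=\mu U^2+w^2A^2/\mu$. From (\ref{DU}),
\begin{equation}
DW_1=-2\left(1+\frac2\mu\right)w^2A^2-2hw^2AB+6\mu\sigma U\left[A-(4-c)B\right].
\end{equation}
For $z\geq\sqrt\mu$ we have $(w^2+\mu)B^2\leq CW$ and $\mu U^2+W_1\leq C(\mu A^2+W)$. Take $z_1=L_0\sqrt\mu$, with $L_0$ fixed and large enough that $w^2A^2$ absorbs the terms $C\mu A^2$. For $z\geq z_1$ we then have
\[
DW\leq-qW\,,\qquad DW_1\leq-qW_1-w^2A^2+CW\,.
\]
For small $\eta>0$ and some $q_1>1$, the sum $\mathcal L=W+\eta W_1$ consequently obeys
\[
D\mathcal L\leq-q_1\mathcal L-\eta w^2A^2\,.
\]
Since $z^2g^2\leq C(w^2A^2+W)$, it follows that $d(z\mathcal L)/dz\leq-z^2g^2/C$. Also, $\mathcal L(z_1)\leq C\mu Y(z_1)\leq C\mu^{1+E}$ by (\ref{dom}). For all $L\geq L_0$ we find
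\begin{equation}
\int_{L\sqrt\mu}^\infty z^2g^2\,dz\leq CL\sqrt\mu\;\mathcal L(L\sqrt\mu)\leq C\,L^{1-q_1}\mu^{E+3/2}\,,
\label{tail}
\end{equation}
with $C$ independent of $L$.

\paragraph{The limits.}
For $\sigma>-1/2$, put $z=\sqrt\mu\,u$. The bound (\ref{dom}) allows dominated convergence on $u\leq L$, with the pointwise limit given by (\ref{profile}). The rest is controlled by (\ref{tail}) as $L\to\infty$. Thus
\begin{equation}
\frac{\mu^2I}{\mu^{3\sigma+3/2}}\to K^2\int_0^\infty u^{2+6\sigma}e^{-c_s^2u^2}du=\frac{K^2\,\Gamma(3\sigma+\frac32)}{2c_s^{6\sigma+3}}\,.
\end{equation}
Dividing by the limit of $I_0$ and using $\mu/c_s^2=3sr$ gives (\ref{strong1}).

For $\sigma=-1/2$ the tail is bounded, and (\ref{profile}) gives $\mu^2I\sim(K^2/2)\ln\mu$. Since $\mathcal K(-1/2)=3\sqrt\pi/4$, this is (\ref{strong2}). For $\sigma<-1/2$ the tail tends to zero and the majorant $z^{2+2E}$ is integrable, which gives (\ref{strong3}). This completes the proof.

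\bigskip

Let us apply the result to a canonical field with $s=1$. We obtain
\begin{equation}
G\sim\frac{105\pi^2}{2^{21}}\,r^3\simeq\left(\frac{r}{12.6}\right)^3\quad(c=1)\,,\qquad
G\sim7.23\times10^{-12}\,r^9\simeq\left(\frac{r}{17.3}\right)^9\quad(c=3)\,.
\end{equation}
The exponent $3c$ of Ref.~\cite{GM} therefore holds for the complete system. The value $5c/2$ fitted in Ref.~\cite{BBR} is not the asymptotic exponent of the frozen spectrum. The scales $12.6$ and $17.3$ replace the values $8.53$ and $7.27$, which Ref.~\cite{GM} obtained from the truncated system at $z=1$. For $c=3$ the two amplitudes differ by a factor of more than $2000$.

The limit can be approached slowly. For $c=3$, Ref.~\cite{MG} reports asymptotic behaviour only for $\mu\gtrsim10^4$. At smaller $\mu$ one should use (\ref{series}).

For $k$-essence the exponent is $3c/s$, and $c_s$ does not appear in (\ref{strong1}). When $\Upsilon\propto p_X$ we recover the exponent $3c\,c_s^2$ of Ref.~\cite{MR}, now with its coefficient. The suppression of the growing mode found there is thus due to the velocity dependence of the friction. If $\Upsilon$ does not depend on $X$, a small sound speed leaves the asymptotic growth factor unchanged.

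For $-5/4<\sigma<-1/2$, the spectrum (\ref{spectrum}) becomes a constant times $H^3T/\rho_{rad}$, independent of $r$ and $c_s$. At $\sigma=-1$, (\ref{binf}) reduces to the function which led to (\ref{solvable}), so $\mu^2I\to(\sqrt3\pi/2)(4-c+\kappa c)^2$. For a canonical field with $\Upsilon\propto1/T$, this gives
\begin{equation}
G\sim\frac{2\sqrt\pi}{3}\,(5-\kappa)^2\,r^{-3/2}\,.
\end{equation}

\subsection{Weak dissipation regime}

Since $I$ is continuous, we may set $\mu=0$. Let $\Phi_u={\rm j}_1(\sqrt u\,z)/(\sqrt u\,z)$. This function satisfies
\[
D\Phi_u=2u\,\partial_u\Phi_u\,,\qquad z^2\Phi_u=-2(D+3)\partial_u\Phi_u\,.
\]
Equation (\ref{master}) gives $A=\Phi_{c_s^2}$, while (\ref{AB}) implies
\begin{equation}
(D+3)\left[(D+4-c)B-A\right]+z^2B/3=0\,.
\label{Bweak}
\end{equation}
The unique regular solution is
\begin{equation}
B=\frac12\int_0^1t^{1-c/2}\,\Phi_{u(t)}\,dt\,,\qquad u(t)=\frac13+\left(c_s^2-\frac13\right)t\,.
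\end{equation}
Indeed, with this $B$ the left-hand side of (\ref{Bweak}) equals
\[
(D+3)\left[\int_0^1\partial_t\left(t^{2-c/2}\Phi_{u(t)}\right)dt-A\right]=0\,.
\]
Using $\int_0^\infty z^2\Phi_u\Phi_{\tilde u}\,dz=(\pi/6)\max(u,\tilde u)^{-3/2}$, we find
\begin{equation}
I\big|_{\mu=0}=\frac\pi6\iint\frac{d\omega(t)\,d\omega(\tilde t)}{\max[u(t),u(\tilde t)]^{3/2}}\,,
\label{weak}
\end{equation}
where $d\omega$ is a unit mass at $t=1$ plus $(\kappa c/2)\,t^{1-c/2}dt$ on $(0,1)$. For $c_s^2\geq1/3$ the function $u(t)$ is non-decreasing, and
\begin{equation}
I\big|_{\mu=0}=\frac\pi6\left[\frac{4-c+2\kappa c}{(4-c)\,c_s^3}+\frac{\kappa^2c^2}{4-c}\int_0^1\frac{t^{3-c}\,dt}{u(t)^{3/2}}\right].
\end{equation}
For a canonical field with $\kappa=1$ this gives
\begin{equation}
I\big|_{\mu=0}=\frac\pi9(1+\sqrt3)\quad(c=1)\,,\qquad
I\big|_{\mu=0}=\frac\pi6(27\sqrt3-20)\simeq14.01\quad(c=3)\,.
\end{equation}
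The temperature dependence therefore enhances the thermal spectrum even as $r\to0$, by a factor of about $27$ for $c=3$.

These values provide checks. For $c=3$, the numerical result of Ref.~\cite{MG} is $13.9$, and the fit given there tends to $14$. The series (\ref{series}) starts with $a_0=4/3$, $a_1=2/3$ and $a_2=2/15$, and these three terms already give $13.57$. At $\mu=3/2$ its first six terms give the lower bound $5.6$, to be compared with the numerical value $5.8$ of Ref.~\cite{MG}.

\subsection{Spectral index}

Suppose that the thermal contribution dominates and that $c$, $s$ and $c_s$ are constant. Since $\rho_{rad}\propto T^4$, Eq.~(\ref{spectrum}) yields, to first order in slow roll,
\begin{equation}
n_s-1=3\,\frac{d\ln(H/T)}{d\ln a}+\nu\,\frac{d\ln r}{d\ln a}\,,\qquad \nu=2+\frac{d\ln I}{d\ln\mu}\,.
\end{equation}
The function $\nu$ is determined by (\ref{series}), and $\nu\to2$ for weak dissipation. For strong dissipation, (\ref{strong1})--(\ref{strong3}) show that its mean over any interval of $\ln\mu$ of fixed length tends to
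\begin{equation}
\nu_\infty=\max\left(\frac{3c}{s}+\frac32\,,\ 0\right).
\end{equation}

For the models (\ref{model}), at any dissipation ratio and brane tension,
\begin{equation}
n_s-1=-\frac{\epsilon}{\vartheta n}\left[3(\vartheta n-y)+\nu\varrho\right],
\end{equation}
with $y$ and $\varrho$ given by (\ref{xy})--(\ref{varrho}). At high energy and strong dissipation, (\ref{eps}) and (\ref{bgstrong}) give the mean tilt
\begin{equation}
n_s-1=-\frac{3(n-y)+\nu_\infty\varrho}{(n-4y)N}\ \longrightarrow\ -\frac{3(4n+4m+2-c)}{8(n+1)N}\qquad(\alpha\to\infty)\,.
\end{equation}

As a last example, take $n=1$, $m=c=0$ and $\alpha\gg1$, at high energy and weak dissipation. For this model Ref.~\cite{SM} found $n_s-1\simeq-2/N$ from the vacuum perturbations. The thermal part is the larger one when $2\pi rc_s^2T/H\gg1$. In that case $y=-1/2$, $\varrho=-1$, $\epsilon=1/(2N)$ and $\nu=2$, so that $n_s-1=-5/(4N)$. At $N=60$ the prediction moves from $n_s\simeq0.967$ to $n_s\simeq0.979$.

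\section{Conclusions}

We have obtained the thermal scalar spectrum of warm $k$-inflation with the full coupling between the field and the radiation. The adjoint of the perturbation system reduces to a three-term recurrence, from which the spectrum follows as the series (\ref{series}) at any dissipation ratio. The brane enters through the background, so the same formula applies in General Relativity.

For strong dissipation and $c/s>-1/2$, the growth factor is proportional to $r^{3c/s}$, with the coefficient given in (\ref{strong1}). This decides between the exponents proposed for a canonical field. It also shows that the growing mode is controlled by the velocity dependence of the friction rather than by the sound speed. For $-5/4<c/s<-1/2$ the spectrum saturates. For weak dissipation we found a closed expression for the enhancement caused by the noise in the radiation equation.

These results are exact for the system (\ref{sys}), in which the slow-roll limit is taken before the limit of large $r$. We have not computed slow-roll or bulk corrections, the vacuum contribution, or the range $c/s\leq-5/4$. Viscosity, which is known to damp the growing mode~\cite{BBR}, has also been neglected. It adds terms to (\ref{sys}) but leaves the system linear, so the adjoint method should extend to that case.

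\end{document}
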